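# The Lie theory of the Butcher group from one recursion and one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogfjellmo and Schmeding proved that the Butcher group is an analytic, $C^0$-regular, exponential Baker–Campbell–Hausdorff Lie group. They computed its Lie algebra and showed that the symplectic tree maps form a closed Lie subgroup. We give a short, self-contained proof of all these statements over $\mathbb R$ and $\mathbb C$. The inverse, the evolution map and the logarithm solve the same kind of recursion, so each of their coordinates is a polynomial. The symplectic subgroup is handled by one observation: the lowest non-vanishing symplecticity defect is additive under multiplication.

## 1. The theorem

### Trees

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$. Let $T$ be the set of isomorphism classes of non-empty finite rooted trees, and let $|\tau|$ be the number of vertices of $\tau$. There are finitely many trees of each size, so $E=\mathbb K^T$ with the product topology is a Fréchet space. For $a\in E$ and a rooted forest $F$, write $a(F)$ for the product of the values of $a$ on the components of $F$. In particular, $a(\emptyset)=1$.

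A *trunk* of $F$, written $s\preceq F$, is a possibly empty set of vertices that contains the parent of each of its non-root members. Sets of vertices are regarded as rooted forests with the induced edges. The *Butcher group* $G$ [Bu] is the set $E$ with the product

$$
(a\cdot b)(\tau)=\sum_{s\preceq\tau}a(\tau\setminus s)\,b(s). \tag{1}
$$

We do not count $a(\emptyset)=1$ as a coordinate, so the identity element is $0\in E$. This is the global chart used in [BS].

Deleting an edge $e$ of $\tau$ leaves two trees: $\tau_e$, which contains the root, and $\tau^e$. Put

$$
(x\triangleright y)(\tau)=\sum_{e}x(\tau^e)\,y(\tau_e).
$$

For $u,v\in T$, let $u\circ v$ be the tree obtained by making the root of $v$ a child of the root of $u$. Define the *defects* $P_{u,v}$ and their linear parts $Q_{u,v}$ by

$$
P_{u,v}(a)=a(u\circ v)+a(v\circ u)-a(u)a(v),\qquad
Q_{u,v}(x)=x(u\circ v)+x(v\circ u).
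$$

The set $S$ of *symplectic tree maps* is the common zero set of all the $P_{u,v}$. The common zero set of all the $Q_{u,v}$ is a closed linear subspace $\mathfrak s\subseteq E$.

### Calculus

We use the definitions of [BS]. A map between locally convex spaces is *smooth* if it is continuous and all its iterated directional derivatives exist and are jointly continuous. Over $\mathbb C$, *analytic* means smooth with complex derivatives. Over $\mathbb R$, it means that the map has a complex analytic extension to an open set in the complexification.

A Lie group is *$C^0$-regular* if two conditions hold. First, for every continuous curve $\xi$ from $[0,1]$ to its Lie algebra, there is a unique $C^1$ curve $\gamma$ that starts at the identity and satisfies

$$
\gamma'(t)=T\rho_{\gamma(t)}\,\xi(t), \tag{2}
$$

where $\rho_b$ is right translation by $b$. Second, the map $\operatorname{evol}:\xi\mapsto\gamma(1)$ is smooth for the topology of uniform convergence. This implies regularity in Milnor's sense, which is the corresponding property for smooth curves.

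The exponential map $\exp$ is the restriction of $\operatorname{evol}$ to constant curves. An analytic Lie group is an *exponential Baker–Campbell–Hausdorff (BCH) group* if $\exp$ is an analytic diffeomorphism.

**Theorem** (Theorems A–D of [BS], with their complex versions).

- **A.** $G$ is a $\mathbb K$-analytic Lie group modelled on $E$. The real group is a closed real analytic Lie subgroup of the complex group.
- **B.** Its Lie algebra is $E$, with bracket $[x,y]=x\triangleright y-y\triangleright x$.
- **C.** $G$ is $C^0$-regular with analytic evolution map, and it is an exponential BCH group.
- **D.** $S$ is a closed, embedded, analytic Lie subgroup with Lie algebra $\mathfrak s$, and it is an exponential BCH group.

The proof also shows, with no extra work, that $S$ is $C^0$-regular.

## 2. Earlier proofs and what is new

**The original proof [BS].** Part A uses an explicit formula for the inverse, and part B uses a second-order Taylor expansion of the product. Most of the work lies in C and D.

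For C, equation (2) is solved tree by tree. Smooth dependence on $\xi$ is then obtained from the calculus of $C^{r,s}$-maps and its theorem on parameter-dependent differential equations [AS]. The real case uses a theorem on complexifications [Gl]. Analyticity of the logarithm takes another induction, which uses an exponential law for function spaces and parameter dependence again.

For D, the subgroup property is deduced from the characterisation of B-series that preserve quadratic first integrals [HLW, Theorem VI.7.6]. An induction along one-parameter groups is then combined with results on closed subgroups of locally exponential groups [Ne, IV.3.1 and IV.3.3].

**The Hopf algebra proof.** Bogfjellmo, Dahmen and Schmeding [BDS] treat the character groups of all graded connected Hopf algebras; see also [BDS2, BS2]. This is more general than the theorem above. It uses an ambient convolution algebra, a functional calculus in that algebra, and the theorem that the exponential series maps infinitesimal characters bijectively onto characters. Regularity of the ambient unit group comes from seminorm estimates and a theorem of Glöckner and Neeb [GN]. Subgroups are treated through Hopf ideals and [Ne, IV.3.3]. To apply this to $S$, one must also know that the defects generate a Hopf ideal.

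**Projective limits.** One can also approach C by writing $G$ as a limit of finite-dimensional nilpotent Lie groups and using [HN] or [Gl, §9]. This relies on finite-dimensional Lie theory and on theorems for passing to the limit. It does not show that $S$ is a subgroup.

**What is new.** The contribution of this paper is a simpler proof. Parts A and B were already short, and the gain is in C and D. It comes from two changes.

1. We treat the coordinates of the curve $\xi$ as variables in the Banach algebra $C([0,1],\mathbb K)$. Equation (2) becomes a polynomial recursion of the same form as those for the inverse and the logarithm. One substitution argument (Lemma 1) gives existence, uniqueness and analyticity for all three maps. No theorem on differential equations, ambient algebra or estimate is needed.

2. We compute the defect of a product directly (Lemma 2). This one computation gives the subgroup property, both inclusions in $\exp(\mathfrak s)=S$, and the regularity of $S$. It replaces the theorems on first integrals, Hopf ideals and closed subgroups.

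The proof uses only the definitions and basic calculus, such as the chain rule and the fundamental theorem for scalar functions. It also verifies the group axioms.

**Credit for ingredients.** The triangular form of (2) is used in [BS, §4]. Tree-by-tree recursions for the exponential and logarithm are classical in backward error analysis [CMS; HLW, IX.9]. The description by affine left translations and the product $\triangleright$ belongs to the theory of formal flows of Agrachev and Gamkrelidze [AG]. The equations $P_{u,v}=0$ are due to Calvo and Sanz-Serna [CS], and their relation to $Q_{u,v}=0$ is discussed in [HLW, IX.9]. Identity (6) below is a group-level form of a derivative computed in [BS, §6]. It is an explicit version of the known subgroup property, and I claim no priority for the identity itself.

## 3. The recursion

A *continuous polynomial* between Banach spaces is a finite sum of maps $x\mapsto m(x,\dots,x)$ with $m$ continuous and multilinear. Constants are allowed. Such maps are smooth and are closed under composition.

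Let $B$ be $\mathbb K$ or $C([0,1],\mathbb K)$. Call a map from $B^T$ or $E\times E$ to $E$ *polynomial* if each of its coordinates is a continuous polynomial in finitely many coordinates of the argument. Limits and continuity in $E$ are tested coordinatewise, so polynomial maps are smooth. Over $\mathbb C$ they are therefore analytic.

Every map below is defined over both fields by the same equations, and the real map is the restriction of the complex one. The complex spaces are the complexifications of the real ones. So, for both fields, **to prove one of our maps analytic it suffices to prove it polynomial.**

**Lemma 1.** For each $\tau\in T$, let $p_\tau$ be a $B$-valued continuous polynomial in the variables $x(\sigma)\in B$ with $|\sigma|\le|\tau|$ and $y(\sigma)\in B$ with $|\sigma|<|\tau|$. Then for every $x\in B^T$ the system

$$
y(\tau)=p_\tau(x,y)\qquad(\tau\in T)
$$

has exactly one solution $y\in B^T$. Moreover, $y(\tau)$ is a continuous polynomial in the $x(\sigma)$ with $|\sigma|\le|\tau|$.

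*Proof.* Induct on $|\tau|$, substituting into $p_\tau$ the polynomials already found for smaller trees. ∎

### Proof of A

By (1), multiplication is polynomial and $0$ is a two-sided identity.

A trunk of a forest is a choice of a trunk in each component, so (1) also holds with a forest in place of $\tau$. For $r\preceq\tau$, the trunks of $\tau\setminus r$ are the sets $s\setminus r$ with $r\preceq s\preceq\tau$. Hence both $((a\cdot b)\cdot c)(\tau)$ and $(a\cdot(b\cdot c))(\tau)$ equal

$$
\sum_{r\preceq s\preceq\tau}a(\tau\setminus s)\,b(s\setminus r)\,c(r).
$$

The equation $a\cdot y=0$ is the system

$$
y(\tau)=-\sum_{s\preceq\tau,\ s\ne\tau}a(\tau\setminus s)\,y(s).
$$

By Lemma 1 it has a solution that is polynomial in $a$. A monoid in which every element has a right inverse is a group. Thus $G$ is a group with polynomial multiplication and inversion. The real group is the closed real linear subspace $\mathbb R^T$ of $\mathbb C^T$, with the restricted operations. ∎

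### Proof of B

If a forest $F$ has $k$ components and $h$ is a scalar, then $(hx)(F)=h^kx(F)$. The forest $\tau\setminus s$ has exactly one component precisely when $s=\emptyset$ or $s=\tau_e$ for an edge $e$. So (1) gives

$$
\frac{d}{dh}\Big|_{h=0}(hx)\cdot b=x+x\triangleright b. \tag{3}
$$

A non-empty trunk of a tree is a tree, so $b\mapsto a\cdot b$ is affine. The left-invariant vector fields with values $x$ and $y$ at $0$ are therefore

$$
X(a)=a\cdot x-a,\qquad Y(a)=a\cdot y-a.
$$

By (3), $dY(0)x=x\triangleright y$. Hence $[x,y]=dY(0)x-dX(0)y=x\triangleright y-y\triangleright x$. ∎

### Proof of C

By (3), equation (2) reads $\gamma'=\xi+\xi\triangleright\gamma$ with $\gamma(0)=0$.

Take $B=C([0,1],\mathbb K)$. Writing $\xi_\tau(t)=\xi(t)(\tau)$ identifies $C([0,1],E)$ with $B^T$ as a topological vector space. Let $(Jf)(t)=\int_0^t f$. A curve in $E$ is $C^1$ exactly when its coordinates are, so (2) is equivalent to the system

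$$
\gamma_\tau=J\Big(\xi_\tau+\sum_e \xi_{\tau^e}\,\gamma_{\tau_e}\Big)\qquad(\tau\in T) \tag{4}
$$

for $\gamma\in B^T$. The operator $J$ is continuous and linear, multiplication in $B$ is continuous and bilinear, and $|\tau_e|<|\tau|$. By Lemma 1 there is a unique solution, and $\gamma_\tau$ is a continuous polynomial in the $\xi_\sigma$ with $|\sigma|\le|\tau|$. Evaluation at $t=1$ is continuous and linear, so $\operatorname{evol}$ is polynomial. This proves $C^0$-regularity with analytic evolution map.

For a constant curve $\xi\equiv x$, equation (4) gives

$$
\exp(x)(\tau)=x(\tau)+r_\tau(x),\qquad
r_\tau(x)=\sum_e x(\tau^e)\int_0^1\gamma_{\tau_e}. \tag{5}
$$

Both $\tau^e$ and $\tau_e$ are smaller than $\tau$, so $r_\tau$ is a polynomial in the $x(\sigma)$ with $|\sigma|<|\tau|$. The equation $\exp x=a$ is the system $x(\tau)=a(\tau)-r_\tau(x)$. By Lemma 1, the polynomial map $\exp$ is bijective and has a polynomial inverse $\log$. ∎

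## 4. The identity

The *size* of a pair of trees $(u,v)$ is $|u|+|v|$.

**Lemma 2.** Suppose that $P_{p,q}(b)=0$ for all pairs $(p,q)$ of smaller size than $(u,v)$. Then

$$
P_{u,v}(a\cdot b)=P_{u,v}(a)+P_{u,v}(b)\qquad\text{for every }a\in G.
$$

*Proof.* Let $p$ and $q$ range over the non-empty trunks of $u$ and $v$ respectively. Put

$$
U=\sum_p a(u\setminus p)\,b(p),\qquad
V=\sum_q a(v\setminus q)\,b(q),\qquad
w_{p,q}=a(u\setminus p)\,a(v\setminus q).
$$

A trunk of $u\circ v$ is empty, or is some $p$ (with all of $v$ cut off), or is some $p\circ q$. The same holds with $u$ and $v$ exchanged. So (1) gives

$$
\begin{aligned}
(a\cdot b)(u\circ v)&=a(u\circ v)+U\,a(v)+\sum_{p,q}w_{p,q}\,b(p\circ q),\\
(a\cdot b)(v\circ u)&=a(v\circ u)+V\,a(u)+\sum_{p,q}w_{p,q}\,b(q\circ p),\\
(a\cdot b)(u)\,(a\cdot b)(v)&=a(u)a(v)+U\,a(v)+V\,a(u)+\sum_{p,q}w_{p,q}\,b(p)b(q).
\end{aligned}
$$

The third line is the expansion of $(a(u)+U)(a(v)+V)$. Subtracting it from the sum of the first two yields

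$$
P_{u,v}(a\cdot b)=P_{u,v}(a)+\sum_{p,q}w_{p,q}\,P_{p,q}(b). \tag{6}
$$

By hypothesis only the term $(p,q)=(u,v)$ can be non-zero, and $w_{u,v}=1$. ∎

### Proof of D

**$S$ is a closed subgroup.** It contains $0$, and it is closed because the defects are continuous. For $b\in S$, Lemma 2 gives $P_{u,v}(a\cdot b)=P_{u,v}(a)$ for all $a,u,v$. Taking $a\in S$ shows that $a\cdot b\in S$. Taking $a=b^{-1}$ shows that $b^{-1}\in S$.

**The exponential maps $\mathfrak s$ onto $S$.** Let $\gamma$ solve (2) for a continuous curve $\xi$. Suppose that all defects of smaller size than $(u,v)$ vanish along $\gamma$. Apply Lemma 2 with $a=h\xi(t)$ and $b=\gamma(t)$, and differentiate at $h=0$. The derivative of $a\cdot b$ is $\gamma'(t)$ by (2), so

$$
\frac{d}{dt}P_{u,v}(\gamma(t))=Q_{u,v}(\xi(t)),\qquad P_{u,v}(\gamma(0))=0. \tag{7}
$$

There are two cases.

- *The curve $\gamma$ stays in $S$.* Then (7) holds for every pair, so $\xi$ stays in $\mathfrak s$.
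- *The curve $\gamma$ does not stay in $S$.* Choose $(u,v)$ of least size such that $P_{u,v}(\gamma(t))$ is not identically zero. Then (7) holds for this pair, so $\xi$ does not stay in $\mathfrak s$. If $\xi\equiv x$ is constant, then $P_{u,v}(\gamma(t))=t\,Q_{u,v}(x)$. This function is not identically zero, so it is non-zero at $t=1$, and $\exp x\notin S$.

Together the two cases show that

$$
\gamma([0,1])\subseteq S\iff\xi([0,1])\subseteq\mathfrak s,
\qquad\quad
\exp x\in S\iff x\in\mathfrak s. \tag{8}
$$

**The Lie group structure.** By (8), the global analytic chart $\log:G\to E$ maps $S$ onto the closed linear subspace $\mathfrak s$. So $S$ is an embedded analytic submanifold. Each $r_\tau$ in (5) is a sum of products of two polynomials that vanish at $0$. Hence $d\exp(0)=\mathrm{id}$ and $T_0S=\mathfrak s$.

A smooth map with values in a closed linear subspace is smooth as a map into that subspace, because its difference quotients and their limits lie there. Over $\mathbb C$, apply this in the chart $\log$ to the restrictions of multiplication, inversion and $\operatorname{evol}$:

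$$
S\times S\to S,\qquad S\to S,\qquad C([0,1],\mathfrak s)\to S.
$$

These three maps are thus complex analytic, and their real versions are real analytic by restriction. So $S$ is an analytic Lie subgroup with Lie algebra $\mathfrak s$.

Equation (2) for $S$ is the restriction of equation (2) for $G$. For $\xi$ with values in $\mathfrak s$, its solution lies in $S$ by (8), and is $C^1$ as a curve in $S$ by the same remark on closed subspaces. Therefore $S$ is $C^0$-regular. Its exponential map is $\exp|_{\mathfrak s}:\mathfrak s\to S$, which is the inverse of its global chart and hence an analytic diffeomorphism. ∎

This completes the proof of the theorem.

## 5. Two complements

Neither remark is used above. They recover two facts that accompany the theorem in [BS].

**The Connes–Kreimer Lie algebra.** Let $\delta_u\in E$ be the indicator function of the tree $u$. Let $n(u,v;\tau)$ be the number of edges $e$ of $\tau$ with $\tau^e\cong u$ and $\tau_e\cong v$. Part B gives

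$$
[\delta_u,\delta_v]=\sum_{|\tau|=|u|+|v|}\big(n(u,v;\tau)-n(v,u;\tau)\big)\,\delta_\tau .
$$

This is the bracket of [CK]. So the Connes–Kreimer Lie algebra is the dense subalgebra of finitely supported maps in $E$.

**The BCH series converges everywhere.** We use the classical formal identity $\log(e^Xe^Y)=\sum_{k\ge1}H_k(X,Y)$, in which $H_k$ is a Lie polynomial of degree $k$.

Fix $n$, and let $b\mapsto\bar b\in E_n$ denote restriction to trees with at most $n$ vertices. Left translations are affine and descend to $E_n$. Hence $R(a)(1,\bar b)=(1,\overline{a\cdot b})$ defines a smooth linear representation of $G$ on $\mathbb K\oplus E_n$. By (3), its differential is

$$
N(x)(c,\bar b)=\big(0,\ c\,\bar x+\overline{x\triangleright b}\big).
$$

Thus $N$ preserves brackets and $R(\exp x)=e^{N(x)}$. Give $\mathbb K$ degree $0$ and the coordinate $\tau$ degree $|\tau|$. Each $N(x)$ strictly raises degree, so every product of more than $n$ such matrices is zero.

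For $z=\log(\exp x\cdot\exp y)$ we have $e^{N(z)}=e^{N(x)}e^{N(y)}$. The formal identity then gives $N(z)=\sum_{k\le n}N(H_k(x,y))$, while $N(H_k(x,y))=0$ for $k>n$. Applying these matrices to $(1,0)$ shows that

$$
\log(\exp x\cdot\exp y)=\sum_{k\ge1}H_k(x,y)\qquad\text{for all }x,y\in E,
$$

where only the terms with $k\le|\tau|$ contribute to the coordinate $\tau$.
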